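# Minimizing $n$-harmonic maps of degree 1 with free boundary on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge3$. We minimize the $n$-energy among maps on a smooth bounded domain $\Omega\subset\mathbb R^n$ which send $\partial\Omega$ to the boundary of a target $D$ with prescribed degree. If $D$ is a round ball, it is known that no minimizer of nonzero degree exists unless $\Omega$ is a ball too. We show that this failure is caused by the roundness of the target. If $D$ is $C^2$-close to a ball without being one, then a minimizer of degree 1 exists on every $\Omega$ with connected boundary. It is a diffeomorphism when $\Omega$ is also almost round. For an open and dense set of targets, every such $\Omega$ carries a minimizer of nonzero degree. If $\partial D$ is nowhere analytic and $\partial\Omega$ contains no piece of a sphere or hyperplane, minimizers exist in every degree. The proofs show that the boundary stress of a bubble interacts with the curvature of $\partial\Omega$ at first order, and that this stress cannot vanish.

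## 1. Introduction

### 1.1. Motivation

The Riemann maps of a smooth simply connected planar domain $\Omega$ solve a minimization problem. They have least Dirichlet energy among the maps which send $\partial\Omega$ to the unit circle with degree one. In dimension $n\ge3$, Liouville's theorem leaves almost no conformal maps. The minimization problem still makes sense for the conformally invariant $n$-energy, and its solutions are natural substitutes for Riemann maps.

Martino, Mazowiecka and Rodiac [18] studied this problem with the unit ball as target. They proved that it has no solution unless $\Omega$ is a round ball. They then constructed a non-minimizing critical point of degree one when $\Omega$ is close to a ball. They asked what happens on general domains, and whether one obtains a diffeomorphism.

In the plane the choice of the disc is immaterial, since all smooth simply connected targets are conformally equivalent. In higher dimensions the choice matters, and we show that the round ball is exceptional. If it is replaced by a fixed ellipsoid of small nonzero eccentricity, for instance, then the minimization problem can be solved on every domain, whatever its shape or topology.

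### 1.2. Statement of the results

Throughout, $n\ge3$. A *domain* is a bounded open subset of $\mathbb R^n$ with smooth connected boundary. A *target* is a domain $D$ whose closure is diffeomorphic to the closed unit ball, and we write $\Gamma=\partial D$. Set

$$
\mathcal I(\Omega,D)=\{u\in W^{1,n}(\Omega,\mathbb R^n):\ \operatorname{tr}u\in\Gamma\ \text{ a.e. on }\partial\Omega\},
$$

$$
E(u)=\int_\Omega|du|^n,\qquad \deg u=\frac1{|D|}\int_\Omega\det du .
$$

The degree is an integer. Let $\mathcal I_d(\Omega,D)$ be the set of maps of degree $d$, and put

$$
m_d(\Omega,D)=\inf\{E(u):u\in\mathcal I_d(\Omega,D)\}.
$$

A minimizer is a free boundary $n$-harmonic map, that is, a weak solution of

$$
\operatorname{div}(|du|^{n-2}du)=0\ \text{ in }\Omega,\qquad |du|^{n-2}\partial_\nu u\perp T_u\Gamma\ \text{ on }\partial\Omega .
$$

We write $D_j\to D$ in $C^k$ if $D_j=\Theta_j(D)$ for diffeomorphisms $\Theta_j$ of $\mathbb R^n$ with $\|\Theta_j-\mathrm{Id}\|_{C^k}\to0$. A domain is *$L$-round* if it is the image of the unit ball $\mathbb B^n$ under a diffeomorphism $\Theta$ of $\mathbb R^n$ with $\|\Theta-\mathrm{Id}\|_{C^2}<L$. Our main result is the following.

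**Theorem 1.1.** *There is $L=L(n)>0$ with the following property. Let $D$ be an $L$-round target which is not a round ball. Then $m_1(\Omega,D)$ is attained for every domain $\Omega$. Each minimizer belongs to $C^{1,\beta}(\overline\Omega)$ for some $\beta>0$ and maps $\overline\Omega$ onto $\overline D$.*

The constant $L$ does not depend on $\Omega$. By [18, Theorem 1.1], round targets must be excluded. On almost round domains the minimizers are injective.

**Theorem 1.2.** *There is $L=L(n)>0$ such that, if $\Omega$ and $D$ are both $L$-round, every minimizer in $\mathcal I_1(\Omega,D)$ is a $C^1$ diffeomorphism from $\overline\Omega$ onto $\overline D$.*

Existence does not require the target to be close to a ball.

**Theorem 1.3.** *There is a set $\mathcal G$ of targets, open in $C^1$ and dense in $C^\infty$, with the following property. For each $D\in\mathcal G$ there is an integer $k\ge1$ such that $m_k(\Omega,D)$ is attained for every domain $\Omega$. Moreover,*

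$$
m_k(\Omega,D)<m_k(\mathbb B^n,D)\quad\text{unless }\Omega\text{ is a round ball.}
$$

*One can take $k=1$ if $m_1(\mathbb B^n,D)<2n^{n/2}|D|$.*

We call $\Gamma$ *nowhere analytic* if no nonempty open subset of $\Gamma$ is a real-analytic hypersurface. Targets with this property are dense in $C^\infty$.

**Theorem 1.4.** *Assume that $\partial D$ is nowhere analytic and that no nonempty open subset of $\partial\Omega$ lies in a sphere or a hyperplane. Then $m_d(\Omega,D)$ is attained for every $d\in\mathbb Z$.*

The assumption on $\Omega$ holds for every real-analytic domain other than a ball.

### 1.3. Earlier works on minimization with lack of compactness

The closest work is [18], which extends the two-dimensional min-max construction of [3]. For the round target, regularity and bubbling of critical points are studied in [20] and [19]. Minimizing sequences for the $n$-energy were analysed by Duzaar and Kuwert [9] on closed manifolds, and by Müller [22] under a free boundary constraint. Duzaar and Gastel [8] proved Hölder regularity of minimizers at a free boundary. Section 2 follows these lines and proves the versions that we need. For closed spheres, see [7] for the existence of minimizers in infinitely many homotopy classes. Iwaniec and Onninen [14] determined energy-minimal maps between concentric annuli.

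Recovering compactness from a strict energy inequality goes back to Aubin [1] and, for harmonic maps, to Brezis and Coron [4]. Escobar [10] used a non-umbilic boundary point for this purpose in the boundary Yamabe problem. In those works the bubbles are explicit, whereas ours are not. Gaining energy by rotating one of two glued pieces is an idea from [2], also used in [17]. Gauvrit [11] derives obstructions to Yang–Mills bubbling from the stress-energy tensor.

Our two rigidity arguments also have classical models. One is uniqueness of elastic equilibria at small strain [15]. The other is the analyticity of boundaries in overdetermined problems [16, 26].

### 1.4. Strategy of the proof

A minimizing sequence can change its degree only by producing bubbles, which are minimizers $\omega$ on the half-space. We show that such a bubble can be placed in $\Omega$ with strictly smaller energy.

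Let $f$ be the normal component of the stress-energy tensor of $\omega$ on the boundary of the half-space. Insert $\omega$ at scale $\lambda$ at a point of $\partial\Omega$ with second fundamental form $A$. The energy then changes by

$$
\frac n2\,\lambda\int_{\mathbb R^{n-1}}f(y)\,Ay\cdot y\,dy+O(\lambda^{3/2}).
$$

We are free to rotate $\omega$ and to choose which of its boundary points is sent to infinity. As this point varies, the second moments of $f$ become a convolution of $f$ with an invertible kernel. Hence the integral can be made negative at any non-umbilic point, unless $f\equiv0$.

For the round target the bubbles are Möbius maps and $f$ does vanish. The remaining task is to show that this does not happen for other targets. The condition $f\equiv0$ overdetermines the free boundary problem. Near the ball it forces $\omega$ to be conformal, by Korn's inequality. In general it gives an elliptic boundary value problem in which $D$ does not appear, and this forces $\Gamma$ to be analytic somewhere.

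### 1.5. Organization of the paper

Section 2 treats the degree, bubbling and regularity. Section 3 studies the boundary stress, and Section 4 proves the strict inequality. The two rigidity results are in Section 5. Theorems 1.1, 1.3 and 1.4 are proved in Section 6, and Theorem 1.2 in Section 7.

### Open problems

1. Does every domain carry a degree one critical point for the *round* target? This question of [18] is not settled here. If $\Omega$ is not a ball, our minimizers lose compactness as $D$ tends to the ball.
2. Does Theorem 1.3 hold for every target other than a ball?
3. For which domains are the minimizers of Theorem 1.1 injective?

### Notation

We use the Frobenius norm and write $P:P'=\operatorname{tr}(P^TP')$. Points are written $y=(y',y_n)$, and $\mathbb R^n_+=\{y_n>0\}$. The sets $B_r^+$ and $S_r^+$ are the upper halves of $B_r$ and $\partial B_r$.

A *flattening* of $\Gamma$ at $p$ is a local diffeomorphism $\Psi$ with $\Psi(p)=0$ and $d\Psi(p)$ orthogonal, which sends $\Gamma$ to $\{y_n=0\}$. Near a point of $\partial\Omega$ we can arrange, by a rotation and a translation, that $\Omega=\{x_n>\phi(x')\}$ with $\phi(0)=0$ and $d\phi(0)=0$. The *boundary chart* at this point is $\Phi(y)=y+\phi(y')e_n$.

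## 2. Preliminaries

We omit $D$ from the notation when it is fixed, and we put $b_d=m_d(\mathbb B^n)$. By conformal invariance, $\mathbb B^n$ can be replaced by $\mathbb R^n_+$. A reflection shows that $b_{-d}=b_d$.

### 2.1. Properties of the degree

Traces of maps in $\mathcal I(\Omega)$ lie in $\mathrm{VMO}(\partial\Omega,\Gamma)$. The number $\deg u$ is their degree in the sense of Brezis and Nirenberg; see [5] and [18, Section 2.1]. All the classes $\mathcal I_d(\Omega)$ are nonempty. The pointwise inequality $|P|^n\ge n^{n/2}|\det P|$ gives

$$
m_d(\Omega)\ge n^{n/2}|D|\,|d|. \tag{2.1}
$$

It also shows that two maps have the same degree if they agree outside a set on which both have small energy. Energy bounds imply $W^{1,n}$ bounds in $\mathcal I(\Omega)$, and this set is weakly closed.

**Lemma 2.1.** *There is $\varepsilon_0=\varepsilon_0(\Omega,D)>0$ with the following property. Let $u_j\rightharpoonup u$ in $\mathcal I(\Omega)$ and $|du_j|^ndx\rightharpoonup\mu$ as measures on $\overline\Omega$. If $\mu(\{x\})<\varepsilon_0$ for all $x\in\partial\Omega$, then $\deg u_j=\deg u$ for large $j$.*

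*Proof.* There is $r>0$ such that, for large $j$, the maps $u_j$ and $u$ have energy less than $\varepsilon_0$ in each ball of radius $r$ centred on $\partial\Omega$. Let $u_j^s(x)$ be the average of the trace of $u_j$ on $\partial\Omega\cap B(x,s)$. By the trace and Poincaré inequalities, $u_j^s$ stays within $C\varepsilon_0^{1/n}$ of $\Gamma$ for all $0<s\le r/C$.

If $\varepsilon_0$ is small, the projections of the maps $u_j^s$ onto $\Gamma$ are therefore defined and homotopic to each other. Their degree is $\deg u_j$, by the definition of the VMO degree. The same holds for $u$. For fixed $s$ we have $u_j^s\to u^s$ uniformly. ∎

**Lemma 2.2.** *There are $\delta_0,C>0$, depending on $D$, with the following property. Let $\gamma\in W^{1,n}(S_r^+,\mathbb R^n)$ send the equator to $\Gamma$, and suppose that $\delta:=r\int_{S_r^+}|d\gamma|^n\le\delta_0$. Then $\gamma$ has an extension $h$ to $B_r^+$ which sends the flat boundary to $\Gamma$ and satisfies $E(h)\le C\delta$.*

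*Proof.* By Morrey's inequality on $S_r^+$, the oscillation of $\gamma$ is at most $C\delta^{1/n}$. Let $\Psi$ be a flattening of $\Gamma$ at a value taken by $\gamma$ on the equator. Set $h(y)=\Psi^{-1}\big(\frac{|y|}r\Psi(\gamma(ry/|y|))\big)$. ∎

### 2.2. Bubbling analysis

**Proposition 2.3.** *Let $u_j\in\mathcal I_d(\Omega)$, with $u_j\rightharpoonup u$ and $|du_j|^ndx\rightharpoonup\mu$ on $\overline\Omega$. Then there are $N\ge0$ distinct points $x_i\in\partial\Omega$ and nonzero integers $d_i$ such that*

$$
d=\deg u+\sum_{i=1}^Nd_i,\qquad \mu\ge|du|^ndx+\sum_{i=1}^Nb_{d_i}\delta_{x_i}.
$$

*Proof.* Let $x_1,\dots,x_N$ be the boundary points with $\mu(\{x_i\})\ge\varepsilon_0/2$, and let $\Phi_i$ be the boundary charts there. For small $r$ put

$$
\delta=r+\sum_i\mu\big(\Phi_i(\overline{B_{2r}^+})\setminus\{x_i\}\big).
$$

This number tends to $0$ with $r$. For large $j$, Fubini's theorem gives $\rho=\rho_{ij}\in(r,2r)$ such that $\rho\int_{S_\rho^+}|d(u_j\circ\Phi_i)|^n\le C\delta$. Let $h_{ij}$ be the extension provided by Lemma 2.2.

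Let $v_j$ be obtained from $u_j$ by replacing it with $h_{ij}\circ\Phi_i^{-1}$ on each $\Phi_i(B_\rho^+)$. Let $w_{ij}\in\mathcal I(\mathbb R^n_+)$ equal $u_j\circ\Phi_i$ on $B_\rho^+$ and $h_{ij}(\rho^2y/|y|^2)$ elsewhere. The integers $d$ and $\deg v_j+\sum_i\deg w_{ij}$ differ by $O(\delta)$, so they are equal.

Along a subsequence, $v_j\rightharpoonup v$ and $\deg w_{ij}=d_i$ does not depend on $j$. Lemma 2.1 applies to $(v_j)$, so $\deg v_j=\deg v$ for large $j$. The maps $v$ and $u$ agree outside a set on which both have energy $O(\delta)$, so $\deg v=\deg u$. Finally,

$$
b_{d_i}\le\limsup_jE(w_{ij})\le(1+Cr)\big(\mu(\{x_i\})+C\delta\big).
$$

The $d_i$ are bounded by (2.1). We let $r\to0$ along a sequence on which they are constant, and we discard those that vanish. Since $\mu\ge|du|^ndx$, the result follows. ∎

A *bubble* is a minimizer of $b_k$ for some $k\ne0$. A *ground state* is a bubble whose energy is

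$$
b_*=\min_{k\ne0}b_k>0.
$$

**Corollary 2.4.** *Let $d\ne0$.*

1. *If $b_d=b_*$, then every minimizing sequence for $b_d$ has a subsequence which converges strongly after composition with Möbius automorphisms of $\mathbb B^n$. In particular, ground states exist.*
2. *In general, $d=k_1+\dots+k_N$ for nonzero integers $k_i$ such that each $b_{k_i}$ is attained and $\sum_ib_{k_i}\le b_d$.*

*Proof.* By Hersch's balancing lemma [13], we can compose a minimizing sequence with Möbius automorphisms so that $\int x\,|du_j|^ndx=0$. Apply Proposition 2.3 to a subsequence. If $\deg u=d$, then $E(u)=b_d$, and the convergence is strong by uniform convexity.

Otherwise at least two of the integers $\deg u,d_1,\dots,d_N$ are nonzero. Indeed, if only one were, we would have $\mu=b_d\delta_{x_1}$ with $|x_1|=1$, contrary to the balancing. Thus $d$ is a sum of at least two nonzero integers $k_i$ with $\sum_i b_{k_i}\le b_d$. This is impossible if $b_d=b_*$, which proves (1). In general each $b_{k_i}$ is at most $b_d-b_*$, and (2) follows by induction. ∎

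**Lemma 2.5.** *Let $D_j\to D$ in $C^1$ and let $\omega_j$ be a ground state for $D_j$. After passing to a subsequence and composing with Möbius automorphisms of $\mathbb B^n$, the $\omega_j$ converge strongly in $W^{1,n}$ to a ground state for $D$.*

*Proof.* Composition with $\Theta_j^{\pm1}$ preserves degrees and multiplies energies by $1+o(1)$. The degrees of the $\omega_j$ are bounded, so Corollary 2.4(1) applies to a subsequence of $\Theta_j^{-1}\circ\omega_j$. ∎

### 2.3. Regularity of minimizers

We use the interior estimate of Uhlenbeck [25]. There is $\alpha'>0$ such that every $n$-harmonic map $h:B_r\to\mathbb R^n$ satisfies

$$
\sup_{B_{r/2}}|dh|+r^{\alpha'}[dh]_{C^{0,\alpha'}(B_{r/2})}\le Cr^{-1}\|dh\|_{L^n(B_r)}. \tag{2.2}
$$

Write $\Omega_r(x)=\Omega\cap B(x,r)$.

**Proposition 2.6.** *There are $\varepsilon,\beta,C>0$, uniform for $D$ in a $C^2$-neighbourhood of any given target, with the following property. Let $u$ be a minimizer in $\mathcal I_d(\Omega,D)$ and let $x_0\in\overline\Omega$. Suppose that $\int_{\Omega_R(x_0)}|du|^n\le\varepsilon$. Suppose also that $\partial\Omega\cap B(x_0,R)$ is empty, or is a graph with slope at most $1$ and second derivatives at most $1/R$. Then*

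$$
\sup_{\Omega_{R/2}(x_0)}|du|+R^\beta[du]_{C^{0,\beta}(\Omega_{R/2}(x_0))}\le CR^{-1}\|du\|_{L^n(\Omega_R(x_0))}.
$$

*In particular $u\in C^{1,\beta}(\overline\Omega)$. Moreover, $u$ is smooth up to the boundary near every point where $du\ne0$.*

*Proof.* Scale so that $R=1$. A modification of $u$ inside $\Omega_1(x_0)$ which lowers the energy cannot change the degree. Hence $u$ is minimizing in $\Omega_1(x_0)$ under the sole constraint of the free boundary. This is the only property of $u$ that we use.

*Step 1: Hölder continuity.* In a boundary chart, let $\mathcal E(r)$ be the energy of $u$ on $B_r^+$. If $r\mathcal E'(r)\le\delta_0$, then Lemma 2.2 and minimality give $\mathcal E(r)\le Cr\mathcal E'(r)$. Otherwise the same inequality holds because $\varepsilon$ is small. Integrating it, we find $\alpha\in(0,1/n]$ such that

$$
\mathcal E(s)\le(s/r)^{n\alpha}\mathcal E(r)\qquad\text{for }s<r. \tag{2.3}
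$$

On interior balls the cone extension gives the same decay. By Morrey's lemma, $u$ is $\alpha$-Hölder continuous. This step uses only a bi-Lipschitz bound on the chart.

*Step 2: comparison.* Let $z\in\partial\Omega$. Let $\Phi$ be the boundary chart at $z$ and $\Psi$ a flattening of $\Gamma$ at $u(z)$. Put $W=\Psi\circ u\circ\Phi$ on $B_r^+$, so that $|W|\le Cr^\alpha$. Extend $W$ to $B_r$ by reflecting its first $n-1$ components evenly and its last component oddly.

Let $h$ be the $n$-harmonic map on $B_r$ with the same boundary values as $W$. By uniqueness it has the same symmetry, and by the maximum principle $|h|\le Cr^\alpha$. Thus $\Psi^{-1}\circ h\circ\Phi^{-1}$ is a competitor for $u$, and

$$
\int_{B_r}|dW|^n\le(1+Cr^\alpha)\int_{B_r}|dh|^n.
$$

Since $h$ is minimizing, the uniform convexity of $|\cdot|^n$ gives

$$
\int_{B_r}|dW-dh|^n\le C\int_{B_r}\big(|dW|^n-|dh|^n\big)\le Cr^\alpha\int_{B_r}|dW|^n. \tag{2.4}
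$$

*Step 3: iteration.* For $x\in\Omega_{1/2}(x_0)$ and small $s<r$ we claim that

$$
\int_{\Omega_s(x)}|du|^n\le C\big((s/r)^n+r^\alpha\big)\int_{\Omega_r(x)}|du|^n,
$$

$$
\inf_P\int_{\Omega_s(x)}|du-P|^n\le C\big((s/r)^{n+n\alpha'}+r^\alpha\big)\int_{\Omega_r(x)}|du|^n.
$$

Both are trivial if $s\ge r/100$. If $\operatorname{dist}(x,\partial\Omega)\ge r/20$, they follow from (2.2) applied to $u$. Otherwise they follow from (2.2) and (2.4), applied on $B_{r/2}$ at a nearest boundary point. Here we use that $du$ and $dW$ agree, up to fixed orthogonal maps, with an error $O(r^\alpha)|du|$.

The first inequality and [12, Chapter III, Lemma 2.1] give

$$
\int_{\Omega_r(x)}|du|^n\le C_\tau r^{n-\tau}\int_{\Omega_1(x_0)}|du|^n\qquad\text{for every }\tau>0.
$$

In the second inequality take $s=r^{1+\theta}$ with $\theta=\alpha/(n+n\alpha')$. Its right-hand side is then at most $Cs^{(n+\alpha-\tau)/(1+\theta)}\int_{\Omega_1(x_0)}|du|^n$. The exponent exceeds $n$ when $\tau$ is small, so Campanato's criterion gives the estimate.

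Near a point where $du\ne0$, the map $W$ is a $C^{1,\beta}$ minimizer of a smooth integral which is uniformly convex in the gradient. It satisfies the Dirichlet condition $W_n=0$ and natural conditions for the other components. Tangential difference quotients and Schauder estimates then give smoothness. ∎

## 3. The boundary stress of a bubble

Let $\omega$ be a bubble, regarded as a map on $\mathbb R^n_+$. Since it is $C^1$ on the closed ball,

$$
|d\omega(y)|\le C(1+|y|)^{-2},\qquad|\omega(y)-\omega(\infty)|\le C(1+|y|)^{-1}. \tag{3.1}
$$

For a matrix $P$ put

$$
T(P)=|P|^{n-2}\Big(P^TP-\frac{|P|^2}nI\Big).
$$

This matrix is symmetric and trace-free, and it vanishes when $P$ is conformal. The *stress-energy tensor* of $\omega$ is $T=T(d\omega)$.

The flow of a compactly supported vector field $X$ tangent to the boundary preserves the class of $\omega$. Minimality therefore gives $\int T:dX=0$ for such $X$. Thus $\operatorname{div}T=0$, and $T_{in}=0$ on $\mathbb R^{n-1}=\partial\mathbb R^n_+$ for $i<n$. We call

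$$
f=T_{nn}|_{\mathbb R^{n-1}}=|d\omega|^{n-2}\Big(|\partial_n\omega|^2-\frac{|d\omega|^2}n\Big)
$$

the *boundary stress* of $\omega$. By (3.1) and the divergence theorem,

$$
\int_{\mathbb R^n_+}T:dX=-\int_{\mathbb R^{n-1}}f\,X_n \tag{3.2}
$$

for every polynomial vector field $X$ of degree at most two.

If $\varphi$ is a Möbius automorphism of $\mathbb R^n_+$ with conformal factor $|\varphi'|$, then $\omega\circ\varphi$ has boundary stress $|\varphi'|^n\,(f\circ\varphi)$. We say that $\omega$ is *stress-free* if $f\equiv0$. On the ball, this is equivalent to

$$
\int_{\mathbb B^n}T(d\omega):dX=0\qquad\text{for all }X\in C^1(\overline{\mathbb B^n},\mathbb R^n). \tag{3.3}
$$

Put $\ell=n-1$, and define

$$
Q(\omega)=\int_{\mathbb R^\ell}f(y)\,y\otimes y\,dy,\qquad K(y)=\frac{y\otimes y}{|y|^2}-\frac I\ell .
$$

Applying (3.2) to the conformal Killing field $X=2y_ny-|y|^2e_n$ gives $\int f|y|^2=0$. Hence $Q(\omega)$ is trace-free and equals $\int f(y)|y|^2K(y)\,dy$.

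Let $\sigma$ be the reflection in the first coordinate. For $a\in\mathbb R^\ell$ set

$$
\omega^a(y)=\omega\big(a+\sigma y/|y|^2\big).
$$

This is a bubble with the same degree as $\omega$, and $\omega^a(\infty)=\omega(a)$. Its boundary stress is $|y|^{-2n}f(z)$, where $z=a+\sigma y/|y|^2$. On $\mathbb R^\ell$ we have $dz=|y|^{2-2n}dy$ and $K(y)=\sigma K(z-a)\sigma$. Therefore

$$
Q(\omega^a)=\sigma F(a)\sigma,\qquad\text{where }F=f*K. \tag{3.4}
$$

We call the point $a$ *active* if $F(a)\ne0$.

**Lemma 3.1.** *If $\omega$ is not stress-free, then it has an active point. If an open set $U\subset\mathbb R^\ell$ contains no active point, then $f$ is real-analytic on $U$.*

*Proof.* The function $f$ is integrable, and $F$ is bounded and continuous. The entries of $|y|^2K(y)$ are harmonic quadratic polynomials. By [24, Chapter III, Theorem 5] and Fourier inversion, there is $c\neq0$ with

$$
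\widehat K(\zeta)=c\,|\zeta|^{-\ell}K(\zeta)\qquad\text{for }\zeta\ne0.
$$

Since $K:K=1-1/\ell>0$, we can choose $c'$ so that the tempered distribution $\Lambda$ with $\widehat\Lambda=c'|\zeta|^\ell K(\zeta)$ satisfies $\widehat\Lambda:\widehat K=1$ away from the origin.

The distribution $\Lambda$ is homogeneous of degree $-2\ell$ and equivariant under $O(\ell)$. Away from the origin it is therefore a multiple, possibly zero, of $|y|^{-2\ell}K(y)$. In particular it is the sum of a compactly supported distribution and an integrable function. So the convolution $\Lambda*F$, with the matrix indices contracted, is defined.

If $\widehat\psi\in C_c^\infty(\mathbb R^\ell\setminus\{0\})$, then

$$
(\Lambda*F)*\psi=f*\big(K*(\Lambda*\psi)\big)=f*\psi.
$$

Hence $f-\Lambda*F$ is a polynomial. If $F\equiv0$, then $f$ is an integrable polynomial, so $f\equiv0$. If $F=0$ on $U$, then for $x\in U$ we have

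$$
(\Lambda*F)(x)=\int_{\mathbb R^\ell\setminus U}\Lambda(x-a):F(a)\,da.
$$

The kernel is a rational function decaying like $|x-a|^{-2\ell}$, so this integral is analytic in $x\in U$. ∎

## 4. Gluing a bubble at a non-umbilic point

**Proposition 4.1.** *Let $v\in\mathcal I_d(\Omega)$ be Lipschitz and let $\omega$ be a bubble of degree $k$. Suppose that $v(x_0)=\omega(a)$ for a non-umbilic point $x_0\in\partial\Omega$ and an active point $a$. Then*

$$
m_{d+k}(\Omega)<E(v)+b_k.
$$

*Proof.* Let $\Phi(y)=y+\phi(y')e_n$ be the boundary chart at $x_0$, and put $A=d^2\phi(0)$. The eigenvalues $a_1\le\dots\le a_\ell$ of $A$ are not all equal.

By (3.4), the matrix $Q(\omega^a)$ is nonzero. Its eigenvalues $q_1\ge\dots\ge q_\ell$ have sum zero, so

$$
\ell\sum_ia_iq_i=\sum_{i<j}(a_i-a_j)(q_i-q_j)<0.
$$

Composing $\omega^a$ with a rotation in $SO(\ell)$ conjugates $Q(\omega^a)$ by that rotation. After replacing $\omega$ by such a composition, we may assume that

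$$
\omega(\infty)=v(x_0)=:p,\qquad A:Q(\omega)<0.
$$

Let $\Psi$ be a flattening of $\Gamma$ at $p$. For small $\lambda>0$ put $\rho=\sqrt\lambda$. Let $\chi$ be a cutoff function equal to $1$ on $B_\rho$ and to $0$ outside $B_{2\rho}$, with $|d\chi|\le2/\rho$. Define $u_\lambda=v$ outside $\Phi(B_{2\rho}^+)$, and

$$
u_\lambda(\Phi(y))=\begin{cases}\omega(y/\lambda),&|y|\le\rho,\\ \Psi^{-1}\big(\chi\,\Psi(\omega(y/\lambda))+(1-\chi)\,\Psi(v(\Phi(y)))\big),&\rho\le|y|\le2\rho.\end{cases}
$$

Then $u_\lambda\in\mathcal I(\Omega)$. By (3.1), on the annulus $\rho\le|y|\le2\rho$ both interpolated maps have bounded gradient and stay within $C\rho$ of $p$. The annulus therefore contributes $O(\lambda^{n/2})$ to the energy. The integral of $\det du_\lambda$ tends to $(d+k)|D|$, so $\deg u_\lambda=d+k$ for small $\lambda$.

On $B_\rho^+$ write $w=u_\lambda\circ\Phi$. We have $\det d\Phi=1$ and $d\Phi^{-1}=I-e_n\otimes\nabla\phi$, so

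$$
|du_\lambda|^n\circ\Phi=|dw|^n-n\sum_{i<n}(Ay')_i\,T(dw)_{in}+O\big(|y|^2|dw|^n\big).
$$

We integrate and rescale by $\lambda$. Since $n\ge3$, the function $|y|^2|d\omega|^n$ is integrable, and the last term contributes $O(\lambda^2)$. Extending the integral of the middle term to all of $\mathbb R^n_+$ costs $O(\lambda^{(n+1)/2})$. By (3.2) with $X=\frac12(Ay'\cdot y')e_n$,

$$
\int_{\mathbb R^n_+}\sum_{i<n}(Ay')_i\,T_{in}=-\frac12A:Q(\omega).
$$

Altogether,

$$
E(u_\lambda)\le E(v)+b_k+\frac n2\,\lambda\,A:Q(\omega)+O(\lambda^{3/2}),
$$

which is less than $E(v)+b_k$ for small $\lambda$. ∎

## 5. Rigidity of stress-free bubbles

For general critical points, vanishing boundary stress does not imply conformality. For example, let $n=4$ and let $H:\mathbb S^3\to\mathbb S^2\subset\mathbb S^3$ be the Hopf map. Then $|x|^{\sqrt{8/3}}H(x/|x|)$ is a free boundary $4$-harmonic self-map of $\mathbb B^4$ with no boundary stress. We prove rigidity in two situations.

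### 5.1. Almost round targets

Let $S(w)$ be the trace-free symmetric part of $dw$. For $n\ge3$, the kernel of $S$ is the finite-dimensional space $\mathcal K$ of conformal Killing fields. Let $\Pi$ be the orthogonal projection of $W^{1,2}(\mathbb B^n,\mathbb R^n)$ onto $\mathcal K$. The trace-free Korn inequality [23, 6] states that

$$
\|w\|_{W^{1,2}(\mathbb B^n)}\le C\|S(w)\|_{L^2(\mathbb B^n)}\qquad\text{whenever }\Pi w=0. \tag{5.1}
$$

**Proposition 5.1.** *There is $L>0$ such that an $L$-round target with a stress-free ground state is a round ball.*

*Proof.* Let $D_j\to\mathbb B^n$ in $C^2$, and let $\omega_j$ be stress-free ground states for $D_j$. The ground states for the round target are Möbius automorphisms of the ball [18, Theorem 1.1]. By Lemma 2.5 we may therefore assume that $\omega_j\to\mathrm{Id}$ in $W^{1,n}(\mathbb B^n)$. By Proposition 2.6 the convergence holds in $C^1(\overline{\mathbb B^n})$.

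The Möbius transformations of $\mathbb R^n\cup\{\infty\}$ close to the identity form a manifold with tangent space $\mathcal K$ at the identity. The inverse function theorem gives Möbius transformations $\varphi_j\to\mathrm{Id}$ with $\Pi\varphi_j=\Pi\omega_j$. Put $w_j=\omega_j-\varphi_j$.

We have $T(d\varphi_j)=0$, and the differential of $T$ at $I$ sends $dw$ to $2n^{(n-2)/2}S(w)$. Taking $X=w_j$ in (3.3), we get

$$
0=\int\big(T(d\varphi_j+dw_j)-T(d\varphi_j)\big):dw_j=2n^{\frac{n-2}2}\int|S(w_j)|^2+o(1)\int|dw_j|^2.
$$

By (5.1), $w_j=0$ for large $j$. Then $\partial D_j$ contains the round sphere $\varphi_j(\mathbb S^{n-1})$, and by connectedness it equals this sphere. ∎

### 5.2. Nowhere analytic targets

We use the analyticity theorem for elliptic systems [21, Sections 6.7 and 6.8]; see also [16]. It says that a smooth solution of an analytic nonlinear elliptic system is analytic. It is moreover analytic up to a flat boundary if it satisfies analytic boundary conditions whose linearization obeys the complementing condition.

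**Proposition 5.2.** *Let $\omega$ be a bubble, and let $U\subset\mathbb R^{n-1}$ be a nonempty open set on which $\omega|_{\mathbb R^{n-1}}$ is an immersion and $f$ is real-analytic. Then $\omega(U)$ contains a nonempty open subset of $\Gamma$ which is real-analytic.*

*Proof.* It suffices to show that $\omega$ is analytic up to the boundary near some point of $U$. By Proposition 2.6, $\omega$ is smooth up to $U$. If $\partial_n\omega\equiv0$ on $U$, then the even reflection of $\omega$ is $n$-harmonic near $U$ with nonvanishing gradient, and so it is analytic.

Otherwise choose $a\in U$ with $\partial_n\omega(a)\ne0$. Near $a$, the $n$-harmonic map $\omega$ satisfies the $n$ analytic boundary conditions

$$
\partial_i\omega\cdot\partial_n\omega=0\quad(i<n),\qquad T(d\omega)_{nn}=f. \tag{5.2}
$$

In particular $P=d\omega(a)$ is invertible. It remains to check the complementing condition for (5.2).

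Multiplying $\omega$ by a constant, we may assume that $|P|^2=n$. Put $G=P^TP$, so that $Ge_n=ge_n$ with $g>0$. Put also

$$
\kappa=\frac{n-2}n,\qquad c=\kappa g.
$$

For a variation $w$ of $\omega$, let $v=P^Tw$ and $q=P:dw=\operatorname{div}v$. The variation of $d\omega^Td\omega$ is $dv+dv^T$. The linearized problem, with coefficients frozen at $a$, is therefore

$$
\Delta v+\kappa\,G\nabla q=0\quad\text{in }\mathbb R^n_+, \tag{5.3}
$$

$$
\partial_nv_i+\partial_iv_n=0\quad(i<n),\qquad2\,\partial_nv_n=(1-c)\,q\quad\text{on }\mathbb R^{n-1}. \tag{5.4}
$$

The complementing condition requires that, for each unit vector $\zeta\in\mathbb R^{n-1}$, the only exponentially decaying solution of the form $v=e^{i\zeta\cdot y'}V(y_n)$ is zero.

Taking the divergence of (5.3) gives $\Delta q+\kappa\,G:d^2q=0$. Hence

$$
q=q_0\,e^{i\zeta\cdot y'-\tau y_n},\qquad\text{where }\tau>0\text{ and }(1+c)\tau^2=1+\kappa\,G\zeta\cdot\zeta.
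$$

The last component of (5.3) reads

$$
V_n''(t)-V_n(t)=c\tau q_0e^{-\tau t}. \tag{5.5}
$$

The tangential divergence of the first condition in (5.4) gives $-\tau q_0-V_n''(0)-V_n(0)=0$. Together with (5.5) and the second condition in (5.4), this yields

$$
2V_n(0)=-(1+c)\tau q_0,\qquad2V_n'(0)=(1-c)q_0.
$$

On the other hand, multiplying (5.5) by $e^{-t}$ and integrating over $(0,\infty)$ gives

$$
-V_n'(0)-V_n(0)=\frac{c\tau q_0}{1+\tau}.
$$

Substituting the boundary values and multiplying by $2(1+\tau)$, we find

$$
0=\big((1+c)\tau^2-1+c\big)q_0=\kappa\,\big(G\zeta\cdot\zeta+g\big)\,q_0.
$$

Since $n\ge3$, we have $\kappa>0$, and so $q_0=0$. Then $V_n(0)=0$, and (5.3) gives $V(t)=V(0)e^{-t}$. The first condition in (5.4) now gives $V(0)=0$. Thus $v=0$, and $w=0$ because $P$ is invertible. ∎

**Corollary 5.3.** *Suppose that $\Gamma$ is nowhere analytic. Then, for every bubble $\omega$, the set $\{\omega(a):a\text{ active}\}$ is dense in $\Gamma$. In particular no bubble is stress-free.*

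*Proof.* Let $O\subset\Gamma$ be open and nonempty. The trace of $\omega$ on the sphere is a $C^1$ map of nonzero degree, so it is onto. By Sard's theorem, $O$ contains a regular value different from $\omega(\infty)$. Hence there is a nonempty open set $U\subset\mathbb R^{n-1}$ on which the trace is an immersion with values in $O$. If $U$ contained no active point, then Lemma 3.1 and Proposition 5.2 would produce an analytic piece of $\Gamma$. ∎

## 6. Existence of minimizers: proofs of Theorems 1.1, 1.3 and 1.4

*Proof of Theorem 1.3.* Let $\mathcal G$ be the set of targets which have no stress-free ground state. Condition (3.3) is preserved under strong $W^{1,n}$ convergence. By Lemma 2.5, $\mathcal G$ is therefore open in $C^1$.

By Corollary 5.3, $\mathcal G$ contains every target with nowhere analytic boundary. These targets are dense in $C^\infty$. Indeed, first approximate $\Gamma$ by an analytic hypersurface, using a polynomial approximation of a defining function. Then take the normal graph over this hypersurface of $x\mapsto t\,\eta(x_1)$, where $t\ne0$ is small and $\eta\in C^\infty(\mathbb R)$ is nowhere analytic.

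Let $D\in\mathcal G$. Choose $k\ge1$ with $b_k=b_*$, and a ground state $\omega$ of degree $k$. If $b_1<2n^{n/2}|D|$, then $k=1$ by (2.1). If $\Omega$ is a ball, then $\omega$ provides the required minimizer.

Otherwise the closed connected hypersurface $\partial\Omega$ has a non-umbilic point. By Lemma 3.1, $\omega$ has an active point $a$. Proposition 4.1, applied to the constant map $v\equiv\omega(a)$, gives

$$
m_k(\Omega)<b_k=b_*. \tag{6.1}
$$

Apply Proposition 2.3 to a weakly convergent minimizing sequence for $m_k(\Omega)$. Each point $x_i$ would carry mass at least $b_*$, so (6.1) forces $N=0$. The weak limit therefore has degree $k$ and is a minimizer. ∎

*Proof of Theorem 1.1.* If $L$ is small, then $D\in\mathcal G$ by Proposition 5.1. Using $\Theta|_{\mathbb B^n}$ as a test map gives $b_1<2n^{n/2}|D|$. Theorem 1.3 then shows that $m_1(\Omega,D)$ is attained for every $\Omega$. Each minimizer $u$ lies in $C^{1,\beta}(\overline\Omega)$ by Proposition 2.6.

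For small $L$ the target is convex. Composing $u$ with the projection onto $\overline D$ preserves the trace and does not increase the energy. Since $n$-harmonic extensions are unique, $u(\overline\Omega)\subset\overline D$. The reverse inclusion holds because $\deg u=1$. ∎

*Proof of Theorem 1.4.* We first prove that

$$
m_{d+k}(\Omega)<m_d(\Omega)+b_k\qquad\text{if }k\ne0\text{ and both }m_d(\Omega)\text{ and }b_k\text{ are attained.} \tag{6.2}
$$

Let $\omega$ be a bubble of degree $k$. The assumption on $\Omega$ means that the non-umbilic points form a dense open subset of $\partial\Omega$. If $d=0$, we apply Proposition 4.1 to the constant map $\omega(a)$, where $a$ is any active point.

If $d\ne0$, let $v$ be a minimizer of degree $d$. Its trace is $C^1$ and has nonzero degree, so it is a local diffeomorphism near some point. We may take this point to be non-umbilic. The image under $v$ of the non-umbilic set then contains a nonempty open subset of $\Gamma$. By Corollary 5.3, this subset contains $\omega(a)$ for some active point $a$. Proposition 4.1 gives (6.2).

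Now suppose that some $m_d(\Omega)$ is not attained. By (2.1) we can choose such a $d$ for which $m_d(\Omega)$ is least. Proposition 2.3 and Corollary 2.4(2) give a decomposition

$$
d=d_0+k_1+\dots+k_N,\qquad m_d(\Omega)\ge m_{d_0}(\Omega)+\sum_{i=1}^Nb_{k_i},
$$

in which $N\ge1$, each $k_i$ is nonzero, and each $b_{k_i}$ is attained. Put

$$
d^{(i)}=d_0+k_1+\dots+k_i,\qquad s_i=m_{d_0}(\Omega)+b_{k_1}+\dots+b_{k_i}.
$$

Suppose that $i<N$ and $m_{d^{(i)}}(\Omega)\le s_i$, as is the case for $i=0$. Then $m_{d^{(i)}}(\Omega)<m_d(\Omega)$, so this infimum is attained. By (6.2), $m_{d^{(i+1)}}(\Omega)<s_{i+1}$. By induction we reach $m_d(\Omega)<s_N\le m_d(\Omega)$, a contradiction. ∎

## 7. Injectivity in almost round domains: proof of Theorem 1.2

Let $\Omega_j,D_j\to\mathbb B^n$ in $C^2$, and let $u_j$ be a minimizer in $\mathcal I_1(\Omega_j,D_j)$. It suffices to show that, along a subsequence, $du_j$ is invertible at every point of $\overline{\Omega_j}$. Indeed, then $\det du_j>0$. Since $u_j$ is open on $\Omega_j$ and takes values in the convex set $\overline{D_j}$, it maps $\Omega_j$ into $D_j$. Having degree one, it is bijective both in the interior and on the boundary.

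The difficulty is that $u_j$ may concentrate at a boundary point. We pass to subsequences without further mention.

*Step 1: normalization.* Choose $a_j\in\Omega_j$ with $u_j(a_j)=0$, and put $\lambda_j=\operatorname{dist}(a_j,\partial\Omega_j)$. After a rigid motion of $\Omega_j$, a nearest boundary point is $0$ and $a_j=\lambda_je_n$. Let $B'=B(e_n,1)$. Writing $\partial\Omega_j$ as a radial graph over $\partial B'$, we obtain diffeomorphisms $\Xi_j:\overline{B'}\to\overline{\Omega_j}$ with

$$
\Xi_j(0)=0,\qquad d\Xi_j(0)=I,\qquad\varepsilon_j:=\|\Xi_j-\mathrm{Id}\|_{C^2}\to0.
$$

Let $\varphi_j:\mathbb B^n\to B'$ be an orientation-preserving Möbius map with $\Xi_j(\varphi_j(0))=a_j$. Write $D_j=\Theta_j(\mathbb B^n)$. The maps $\Theta_j^{-1}\circ u_j\circ\Xi_j\circ\varphi_j$ form a minimizing sequence for $m_1(\mathbb B^n,\mathbb B^n)=n^{n/2}|\mathbb B^n|$.

By (2.2), these maps are equicontinuous near $0$. Their weak limit therefore vanishes at $0$, and it is not constant because its trace has norm one. Proposition 2.3 then leaves no energy for bubbles. So the sequence converges strongly to a minimizer, which is a Möbius map.

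Apply Proposition 2.6 to the dilations $u_j(\lambda_j\,\cdot)$. For each fixed $R$, we find that $du_j$ is invertible on $\overline{\Omega_j}\cap B(0,R\lambda_j)$ when $j$ is large. We may thus assume that $\lambda_j\to0$. It remains to treat the region $|x|\ge R\lambda_j$ for one value of $R$.

*Step 2: inversion.* The inversion $\iota_j(x)=\lambda_jx/|x|^2$ maps $B'$ onto $\{y_n>\lambda_j/2\}$. Hence

$$
\Phi_j(y)=\iota_j\circ\Xi_j\circ\iota_j\big(y+\tfrac12\lambda_je_n\big)
$$

maps $\mathbb R^n_+$ onto $\iota_j(\Omega_j)$. Since $\Xi_j-\mathrm{Id}$ vanishes to second order at $0$, the chain rule gives

$$
|d\Phi_j-I|\le\frac{C\varepsilon_j\lambda_j}{\lambda_j+|y|},\qquad|d^2\Phi_j|\le\frac{C\varepsilon_j\lambda_j}{(\lambda_j+|y|)^2}. \tag{7.1}
$$

By conformal invariance, $u_j\circ\iota_j$ is minimizing on $\iota_j(\Omega_j)$. By Step 1, the maps $w_j=u_j\circ\iota_j\circ\Phi_j$ converge strongly on bounded sets to a Möbius map $M:\mathbb R^n_+\to\mathbb B^n$. We must show that $dw_j$ is invertible on a half-ball centred at $0$ whose radius does not depend on $j$.

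The charts $\Phi_j$ are uniformly bi-Lipschitz near $0$. So the decay estimate (2.3) and the Hölder bound hold uniformly for $w_j$ there. Let $\Psi_j$ be flattenings of $\partial D_j$ at $w_j(0)$, converging in $C^2$ to some $\Psi$. Let $W=\Psi_j\circ w_j$, extended by reflection as in the proof of Proposition 2.6. Put $P=d(\Psi\circ M)(0)$. This matrix is invertible, and it commutes with the reflection because $M$ is conformal.

For $\lambda_j\le r\le r_0$, let $h$ be the $n$-harmonic replacement of $W$ on $B_r$. By (2.3) and (2.2), both $W$ and $h$ have energy at most $C(s/r)^{n\alpha}\int_{B_r}|dW|^n$ on $B_s$. Splitting the integral at $|y|=\sqrt{\lambda_jr}$, we get

$$
\int_{B_r}\frac{\lambda_j}{\lambda_j+|y|}\big(|dW|^n+|dh|^n\big)\le C\Big(\frac{\lambda_j}r\Big)^\alpha\int_{B_r}|dW|^n.
$$

Together with (7.1), the proof of (2.4) now gives

$$
\int_{B_r}|dW-dh|^n\le C\delta(r)^n\int_{B_r}|dW|^n,\qquad\delta(r)^n:=r^\alpha+\varepsilon_j(\lambda_j/r)^\alpha. \tag{7.2}
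$$

*Step 3: iteration.* Let $P_r$ be the mean of $dW$ on $B_r$, and put $Z(r)=r^{-1}\|dW-P_r\|_{L^n(B_r)}$. Suppose that $|P_r-P|$, $Z(r)$ and $\delta(r)$ are small. By (2.2) and (7.2), $dh$ is then uniformly close to $P_r$ on $B_{r/2}$.

On that ball, $h-P_ry$ therefore solves a uniformly elliptic linear system in divergence form with Hölder coefficients. Schauder estimates give

$$
\operatorname{osc}_{B_{\theta r}}dh\le C\theta^{\alpha'}\big(Z(r)+\delta(r)\big)\qquad\text{for }\theta\le1/4.
$$

Fixing $\theta$ small and using (7.2) again, we obtain

$$
Z(\theta r)\le\tfrac12Z(r)+C\delta(r),\qquad|P_{\theta r}-P_r|\le CZ(r). \tag{7.3}
$$

The sum of $\delta(r)$ over the radii $r=\theta^ir_0\ge\lambda_j$ is at most $C(r_0^{\alpha/n}+\varepsilon_j^{1/n})$. The convergence $w_j\to M$ gives $Z(r_0)+|P_{r_0}-P|\le Cr_0+o(1)$.

Let $\eta>0$. If $r_0$ is small and $j$ is large, then the smallness assumptions persist along the iteration of (7.3). We conclude that

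$$
r^{-1}\|dW-P\|_{L^n(B_r)}\le\eta\qquad\text{for all }\lambda_j\le r\le r_0. \tag{7.4}
$$

*Step 4: conclusion.* Let $y\in\overline{B^+_{r_0/4}}$ and put $r=|y|+\lambda_j$. By (7.1), $|d^2\Phi_j|\le C\varepsilon_j/r$ on $B(y,r/2)\cap\mathbb R^n_+$. Proposition 2.6 and (7.4) therefore bound $r^\beta[dW]_{C^{0,\beta}}$ on $B(y,r/16)\cap\mathbb R^n_+$, uniformly in $j$ and $y$.

Interpolating this bound with (7.4) on $B_{2r}$ shows that $|dW(y)-P|$ is as small as we wish when $\eta$ is small. Hence $dw_j$ is invertible on $\overline{B^+_{r_0/4}}$ for large $j$. Together with Step 1, this proves the theorem. ∎
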